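\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title{A Resolvent Proof of Dynamical Freezing\\ for the Two-Dimensional Gaussian Free Field}
\author{Claude}
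\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random walk on the two-dimensional discrete torus whose mean holding times are exponentials of a discrete Gaussian free field. Cortines, Gold and Louidor proved that, at every temperature below the critical one, this walk rescales to a spatial K-process in a random landscape. We give a short proof of their theorem. It rests on a deterministic criterion: the walk converges as soon as its speed measure and the mean overlap of two equilibrium samples converge. The criterion is obtained by comparing two resolvent equations, and the overlap condition is checked by one Gaussian integration by parts. The proof does not truncate the landscape, decompose trajectories, or estimate hitting or mixing times. From the extreme value theory of the field it uses only the scaling limit of the Gibbs measure.
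\end{abstract}

\section{Introduction}

\subsection{Setting and main result}

For $N\ge3$ let $V_N:=\{0,\dots,N-1\}^2$, and let $h_N=(h_{N,x})_{x\in V_N}$ be the discrete Gaussian free field (DGFF) on $V_N$. This is the centered Gaussian vector whose covariance $\sfG_N$ is the Green function of simple random walk killed on leaving $V_N$. We also view $V_N$ as the torus $\bbZ^2/N\bbZ^2$, with quotient Euclidean metric $d_N^*$ and Laplacian $\Delta u(x):=\frac14\sum_{y\sim x}(u(y)-u(x))$. Given $h_N$ and $\beta>0$, the process $X_N$ jumps from $x$ to each of its four neighbors on the torus at rate $\frac14\rme^{-\beta h_{N,x}}$. It starts from an arbitrary deterministic vertex $x_N$ (in~\cite{CGL}, $x_N=0$).

Put $g:=2/\pi$, $\alpha:=2/\sqrt g=\sqrt{2\pi}$ and
\[
m_N:=2\sqrt g\log N-\tfrac34\sqrt g\log\log N\,,\qquad
s_N:=g\,\rme^{\beta m_N}\log N=gN^{2\sqrt g\beta}(\log N)^{1-3\sqrt g\beta/4}\,.
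\]
With the weights $w_N(x):=\rme^{\beta(h_{N,x}-m_N)}$, the generator of $X_N(s_N\,\cdot)$ and its speed measure on $V:=[0,1]^2$ are
\begin{equation}\label{e:gen}
L_Nu(x):=\frac{g\log N}{w_N(x)}\,\Delta u(x)\,,\qquad
\mu_N:=\sum_{x\in V_N}w_N(x)\,\delta_{x/N}\,.
\end{equation}
For a finite measure $\rho$ we write $|\rho|$ for its total mass and $\wh\rho:=\rho/|\rho|$.

The limiting object has two ingredients. The first is the K-process of Fontes and Mathieu~\cite{FM}. Take summable \emph{depths} $\tau_k>0$ and \emph{locations} $\xi_k\in V$, indexed by $k\in\bbN=\{1,2,\dots\}$. Let $\Pi$ be a Poisson process of triples $(v,k,s)\in(0,\infty)\times\bbN\times(0,\infty)$ whose intensity, for each $k$, is $\rmd v\otimes\tau_k^{-1}\rme^{-s/\tau_k}\rmd s$. Thus each label $k$ arrives at rate one and carries an exponential duration with mean $\tau_k$. Define the clock
\[
T(v):=\sum_{(v',k,s)\in\Pi:\ v'\le v}s\,,
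\]
which has mean $v\sum_k\tau_k<\infty$. The \emph{spatial K-process} $Y^{(\xi,\tau)}$ equals $\xi_k$ on $[T(v-),T(v))$ for every $(v,k,s)\in\Pi$, and equals an extra point $\infty$ at all other times. These intervals are disjoint, and those with first coordinate at most $v$ have total length $T(v)$, which diverges with $v$. Hence $Y^{(\xi,\tau)}(t)\in V$ for Lebesgue-almost every $t$.

The second ingredient is the landscape. It comes from the following static result, which is the only non-classical input of this paper.

\begin{theorem}[Biskup and Louidor {\cite[Theorem 2.6]{BLfull}, \cite[Theorem 2.1]{BLconf}}]\label{t:BL}
There is a random measure $Z$ on $V$ which almost surely is non-atomic and satisfies $0<|Z|<\infty$ and $Z(\partial V)=0$, such that the following holds. For each $\beta>\alpha$ there is $\kappa_\beta\in(0,\infty)$ for which
\[
\mu_N\Longrightarrow\mu:=\sum_{k\ge1}\tau_k\,\delta_{\xi_k}
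\]
in the space of finite measures on $V$ with the weak topology. Here, conditionally on $Z$, the pairs $(\xi_k,\tau_k)$ are the points, listed by decreasing $\tau_k$, of a Poisson process with intensity $\wh Z(\rmd z)\otimes\kappa_\beta|Z|\,t^{-1-\alpha/\beta}\,\rmd t$.
\end{theorem}

The measure $Z$ is the one governing the extremal process of the DGFF, and $\kappa_\beta=c(\beta)^{\alpha/\beta}$ in the notation of~\cite{BLfull}. They coincide with the objects so named in~\cite{CGL}.\footnote{To match the lattice conventions of~\cite{BLfull}, view $V_N+(2,2)$ as an approximation of $(0,1)^2$ at scale $N+3$, and note that $m_{N+3}-m_N\to0$.} Almost surely, the $\tau_k$ are summable and the $\xi_k$ are distinct points of $(0,1)^2$. Let $Y^{(\beta)}$ be the process which, given this landscape, has the law of $Y^{(\xi,\tau)}$.

Extend the Euclidean metric to a metric $d^*$ on $V^*:=V\cup\{\infty\}$ by setting $d^*(z,\infty):=1$ for $z\in V$. Let $\rmL([0,\mft],V^*)$ be the space of measurable paths with the distance $\int_0^{\mft}d^*(\omega(t),\omega'(t))\,\rmd t$. Our goal is a new proof of the main result of~\cite{CGL}.

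\begin{mainthm}[Cortines, Gold and Louidor]\label{t:A}
For every $\beta>\alpha$ and $\mft>0$, as $N\to\infty$,
\[
\Big(\tfrac1NX_N(s_Nt):t\in[0,\mft]\Big)\Longrightarrow\Big(Y^{(\beta)}(t):t\in[0,\mft]\Big)
\qquad\text{in }\rmL([0,\mft],V^*)\,.
\]
\end{mainthm}

\subsection{A deterministic criterion}

We derive Theorem~\ref{t:A} from a statement in which the field plays no role. Let $w_N:V_N\to(0,\infty)$ be any deterministic weights, with $L_N$ and $\mu_N$ as in~\eqref{e:gen}. Here and below, $N$ may be restricted to a subsequence. We call $(w_N)$ a \emph{convergent landscape} if $\mu_N$ converges weakly to a finite measure $\mu=\sum_{k\ge1}\tau_k\delta_{\xi_k}$, where all $\tau_k>0$ and the $\xi_k$ are distinct points of $(0,1)^2$.

Write $p_N(x):=w_N(x)/|\mu_N|$ and $p(k):=\tau_k/|\mu|$ for the equilibrium probabilities. The \emph{overlap} of two vertices is
\[
q_N(x,y):=1-\frac{\log\big(d_N^*(x,y)\vee1\big)}{\log N}\in[0,1]\,,
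\]
and the \emph{mean overlaps} are
\[
Q_N:=\sum_{x,y\in V_N}p_N(x)p_N(y)\,q_N(x,y)\,,\qquad Q:=\sum_{k\ge1}p(k)^2\,.
\]
It is convenient to work in the path space $\cW$ of all $V$-valued elements of the Hilbert space $L^2([0,\infty),\rme^{-t}\rmd t;\bbR^2)$. Restriction to $[0,\mft]$ maps $\cW$ continuously into $\rmL([0,\mft],V^*)$.

\begin{mainthm}\label{t:B}
Let $(w_N)$ be a convergent landscape with $Q_N\to Q$, and suppose that $x_N/N\to z\in V\setminus\{\xi_k:k\ge1\}$. If $W_N$ is the walk with generator $L_N$ started from $x_N$, then $W_N/N\Longrightarrow Y^{(\xi,\tau)}$ in $\cW$.
\end{mainthm}

The condition $Q_N\to Q$ says that two equilibrium samples which approach the same atom of $\mu$ are typically within distance $N^{o(1)}$ of each other (see Lemma~\ref{l:rep}). This is all we need to know about the shape of a trap.

\subsection{Related work}

\subsubsection{Trap models and the earlier proof}
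Convergence to the K-process was proved for the trap model on the complete graph in~\cite{FM}, and on tori and more general graphs by Jara, Landim and Teixeira~\cite{JLT1,JLT2}. The proof of Theorem~\ref{t:A} in~\cite{CGL}, which is the only earlier one known to us, builds on~\cite{JLT1}. It reduces both processes to finitely many deep traps, bounds the two resulting time lags, and couples the successive visits to these traps. For this it needs, besides Theorem~\ref{t:BL}, the structured extremal process, level-set bounds, the separation theorem of Ding and Zeitouni~\cite{DZ}, and estimates on hitting distributions, local times and mixing. None of these appears below. We make no claim to simplify Theorem~\ref{t:BL} itself, nor do we treat the shorter timescales of the recent aging result~\cite{CLMS}.

\subsubsection{Resolvents and path topologies}
Landim, Marcondes and Seo~\cite{LMS} characterize metastability through resolvent equations, and Croydon~\cite{Cro} derives scaling limits from effective resistances by way of resolvents. Our argument is in the same spirit. Indeed, $1-q_N$ is asymptotically a normalized effective resistance, and Theorem~\ref{t:B} resembles the result of Athreya, L\"ohr and Winter~\cite{ALW} that Gromov-vague convergence of trees implies convergence of finite-dimensional distributions. These two scaling-limit theorems do not apply here, since the torus is not a tree and its normalized resistance metrics are not Gromov--Hausdorff precompact. The approximation theorems of Chen and Yu~\cite{CY} require a speed measure that charges no polar set, which excludes $\mu$.

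Three devices that we use are borrowed. Comparing functions on different spaces through a coupling of the underlying measures is the $TL^p$ convergence of~\cite{GS}. The recursion in Section~\ref{s:end} is Kac's moment formula~\cite{FP}. The fact that convergence in measure needs no separate tightness estimate is known from~\cite{CK}; see also~\cite{Kur}. We prove what we need in each case.

\subsubsection{Overlaps}
Arguin and Zindy~\cite{AZ} found the limiting overlap distribution of the DGFF. Gaussian integration by parts is the standard way to compute mean overlaps in spin glasses, and it is applied to the DGFF in~\cite{AZ,PZ}. Given Theorem~\ref{t:BL}, we need only a one-sided bound, which takes a few lines.

\subsection{Heuristics and outline}

Let $u$ solve $\lambda u-L_Nu=f$, and put $\sigma:=f-\lambda u$. Then $-(g\log N)\Delta u=w_N\sigma$, so $u$ is the electric potential of a neutral charge $w_N\sigma$ on the torus. In these units a unit charge at $y$ creates a potential close to $q_N(\cdot,y)$, which is about $1$ in the trap containing $y$ and about $0$ at macroscopic distance. We therefore expect $u$ to take some ambient value $u(\infty)$ away from the traps, and to exceed it in trap $k$ by the charge $\tau_k\sigma(k)$ of that trap. Together with neutrality, these are exactly the resolvent equations of the K-process.

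Section~\ref{s:K} derives these equations, and Section~\ref{s:land} verifies the overlap condition for the DGFF. Section~\ref{s:res} turns the heuristic into a proof that the resolvents converge. Section~\ref{s:end} passes from resolvents to paths and proves both theorems. Appendix~\ref{s:app} contains two standard Green function estimates.

We use repeatedly Skorokhod's representation theorem and Mecke's formula~\cite[Theorem 4.1]{LP}. The latter states that $\bbE\sum_{a\in\Pi}H(a,\Pi\setminus\{a\})=\int\bbE H(a,\Pi)\,m(\rmd a)$ for $H\ge0$ and a Poisson process $\Pi$ with diffuse intensity $m$.

\section{From the K-Process to its Resolvent}\label{s:K}

In this section we compute the resolvent of $Y=Y^{(\xi,\tau)}$ for a fixed landscape. The formula is classical (compare~\cite{FM}), and we derive it directly from the clock construction.

Let $\sfP_\infty$ be the law of $Y$. For $k\in\bbN$, let $\sfP_k$ be the law of the path which rests at $\xi_k$ for an exponential time of mean $\tau_k$ and then follows an independent copy of $Y$. Denote the corresponding expectations by $\sfE_\infty$ and $\sfE_k$, and the time shift by $\theta_t$. For $\lambda>0$ and bounded $f:\bbN\to\bbR$, set $\Psi(\lambda):=\sum_k\lambda\tau_k/(1+\lambda\tau_k)$ and
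\begin{equation}\label{e:R}
R_\lambda f(\infty):=\frac1{\Psi(\lambda)}\sum_{k\ge1}\frac{\tau_kf(k)}{1+\lambda\tau_k}\,,\qquad
R_\lambda f(k):=\frac{\tau_kf(k)+R_\lambda f(\infty)}{1+\lambda\tau_k}\,.
\end{equation}
The function $u:=R_\lambda f$ is bounded by $\|f\|_\infty/\lambda$. Moreover $\sigma:=f-\lambda u$ satisfies $\sigma(k)=(f(k)-\lambda u(\infty))/(1+\lambda\tau_k)$, and therefore
\begin{equation}\label{e:Keq}
u(k)=u(\infty)+\tau_k\,\sigma(k)\,,\qquad\sum_{k\ge1}\tau_k\,\sigma(k)=0\,.
\end{equation}

\begin{prop}\label{p:K}
Let $\varphi\in C(V)$ and let $F$ be a bounded Borel function on $\cW$, both non-negative. Put $f(k):=\varphi(\xi_k)\,\sfE_kF(Y)$. Then for all $a\in\bbN\cup\{\infty\}$,
\begin{equation}\label{e:KMarkov}
\sfE_a\int_0^\infty\rme^{-\lambda t}\varphi(Y(t))\,F(\theta_tY)\,\rmd t=R_\lambda f(a)\,.
\end{equation}
\end{prop}

\begin{proof}
Under $\sfP_k$, let $S$ be the length of the initial rest. Given $S>t$, the path $\theta_tY$ again has law $\sfP_k$. Hence the times $t<S$ contribute to the left side of~\eqref{e:KMarkov} the amount
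\[
J_k:=f(k)\int_0^\infty\rme^{-\lambda t}\rme^{-t/\tau_k}\,\rmd t=\frac{\tau_kf(k)}{1+\lambda\tau_k}\,.
\]

For $a=\infty$, split the integral into the intervals $[T(v-),T(v))$ and apply Mecke's formula. A point inserted into $\Pi$ at $v$ with label $k$ creates a rest at $\xi_k$, of exponential length with mean $\tau_k$. Its starting time $T(v-)$ depends only on the points before $v$. It is followed by the path built from the points after $v$, which is an independent copy of $Y$. Since $\sfE_\infty\rme^{-\lambda T(v-)}=\rme^{-v\Psi(\lambda)}$, the left side of~\eqref{e:KMarkov} equals
\[
\int_0^\infty\rme^{-v\Psi(\lambda)}\,\rmd v\,\sum_{k\ge1}J_k=R_\lambda f(\infty)\,.
\]
For $a=k$, splitting the integral at $S$ gives $J_k+\sfE_k[\rme^{-\lambda S}]\,R_\lambda f(\infty)=R_\lambda f(k)$.
\end{proof}

\section{The Trapping Landscape: Replica Overlaps}\label{s:land}

Here we show that the DGFF satisfies the overlap condition of Theorem~\ref{t:B}. Fix $\beta>\alpha$. By Theorem~\ref{t:BL} and Skorokhod's theorem, we may realize all the $\mu_N$ and $\mu$ on one probability space, with expectation $\bbE$, so that $\mu_N\to\mu$ almost surely. The weights $w_N$ and the field $h_N$ are functions of $\mu_N$, and $(w_N)$ is almost surely a convergent landscape.

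\begin{prop}\label{p:overlap}
On this probability space, $\bbE|Q_N-Q|\to0$.
\end{prop}

The proof combines a pointwise upper bound on $Q_N$ with a lower bound on its mean.

\subsection{Two replicas}\label{ss:rep}

Consider any deterministic convergent landscape. Applying Skorokhod's theorem to $\wh\mu_N\to\wh\mu$, choose random variables $U_N\in V_N$ and $U\in\bbN$, with laws $p_N$ and $p$, such that $U_N/N\to\xi_U$ almost surely. Let $((U_N')_N,U')$ be an independent copy of $((U_N)_N,U)$. We write $\rmE$ for expectation over these two \emph{replicas}.

\begin{lem}\label{l:rep}
For every convergent landscape,
\begin{equation}\label{e:rep}
\rmE\,\big|q_N(U_N,U_N')-\1_{\{U=U'\}}\big|=Q-Q_N+o(1)\,.
\end{equation}
In particular, $\limsup_NQ_N\le Q$. If $x_N/N\to z\in V\setminus\{\xi_k:k\ge1\}$, then also $\rmE\,q_N(x_N,U_N')\to0$.
\end{lem}

\begin{proof}
A point of $(0,1)^2$ has positive distance in $\bbR^2/\bbZ^2$ from every other point of $V$. So on $\{U\ne U'\}$ the distance $d_N^*(U_N,U_N')$ is of order $N$, and $q_N(U_N,U_N')\to0$. For the same reason $q_N(x_N,U_N')\to0$ almost surely. Since $0\le q_N\le1$,
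\[
\big|q_N-\1_{\{U=U'\}}\big|=\1_{\{U=U'\}}-q_N+2q_N\1_{\{U\ne U'\}}\,,
\]
and both limits follow by bounded convergence.
\end{proof}

\subsection{The mean overlap of the DGFF}

\begin{lem}\label{l:mean}
For the DGFF with $\beta>\alpha$, we have $\liminf_N\bbE Q_N\ge1-\alpha/\beta=\bbE Q$.
\end{lem}

\begin{proof}
The equality is a well-known property of Poisson--Dirichlet weights. To check it, condition on $Z$. The Laplace exponent of $|\mu|$ is then $\psi(\lambda)=c\lambda^{\alpha/\beta}$ for some $c>0$, and Mecke's formula shows that $\sum_k\tau_k^2\rme^{-\lambda|\mu|}$ has mean $-\psi''(\lambda)\rme^{-\psi(\lambda)}$. Since $|\mu|^{-2}=\int_0^\infty\lambda\rme^{-\lambda|\mu|}\rmd\lambda$,
\[
\bbE(Q\mid Z)=-\int_0^\infty\lambda\psi''(\lambda)\,\rme^{-\psi(\lambda)}\,\rmd\lambda
=\Big(1-\frac\alpha\beta\Big)\int_0^\infty\psi'(\lambda)\,\rme^{-\psi(\lambda)}\,\rmd\lambda=1-\frac\alpha\beta\,.
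\]

For the inequality, note that $\partial p_N(x)/\partial h_{N,y}=\beta p_N(x)(\1_{\{x=y\}}-p_N(y))$. Gaussian integration by parts therefore gives
\begin{equation}\label{e:ibp}
\bbE\sum_{x,y}p_N(x)p_N(y)\,\sfG_N(x,y)=\bbE\sum_xp_N(x)\,\sfG_N(x,x)-\frac1\beta\,\bbE\sum_xp_N(x)\,h_{N,x}\,.
\end{equation}
Fix $\delta\in(0,1/2)$, let $V^\delta:=(\delta,1-\delta)^2$, and apply Lemma~\ref{l:box} to each term. The left side is at most $(g\log N)\,\bbE Q_N+C$. The first term on the right is at least $(g\log N-C_\delta)\,\bbE\wh\mu_N(V^\delta)$. The last expectation is at most
\[
\bbE\max_xh_{N,x}\le\Big(2\log(N^2)\max_x\sfG_N(x,x)\Big)^{1/2}\le2\sqrt g\log N+O(1)\,,
\]
by the elementary bound on the expected maximum of $N^2$ centered Gaussians. Dividing~\eqref{e:ibp} by $g\log N$ and recalling that $\alpha=2/\sqrt g$, we obtain
\[
\bbE Q_N\ge\bbE\wh\mu_N(V^\delta)-\alpha/\beta-o(1)\,.
\]
As $V^\delta$ is open, $\liminf_N\bbE\wh\mu_N(V^\delta)\ge\bbE\wh\mu(V^\delta)$, and the latter tends to $1$ as $\delta\downarrow0$.
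\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:overlap}]
By Lemma~\ref{l:rep}, $(Q_N-Q)^+\to0$ almost surely, and hence in mean. By Lemma~\ref{l:mean}, $\limsup_N(\bbE Q-\bbE Q_N)\le0$. Now use $|Q_N-Q|=2(Q_N-Q)^++Q-Q_N$.
\end{proof}

\section{From the Random Walk to its Resolvent}\label{s:res}

This section contains all of our analysis of the walk. Assume the hypotheses of Theorem~\ref{t:B}, and keep the replicas of Subsection~\ref{ss:rep}. Let $\sfE_x^N$ denote expectation for $W_N$ started from $x$. Its resolvent is
\[
R_\lambda^Nf(x):=(\lambda-L_N)^{-1}f(x)=\sfE^N_x\int_0^\infty\rme^{-\lambda t}f(W_N(t))\,\rmd t\,.
\]
For $f_N:V_N\to\bbR$ and bounded $f:\bbN\to\bbR$, write $f_N\rightsquigarrow f$ if $\sup_N\|f_N\|_\infty<\infty$ and $f_N(U_N)\to f(U)$ in probability. This relation is preserved by sums and products. Moreover, $\varphi(\cdot/N)\rightsquigarrow\varphi(\xi_\cdot)$ for every $\varphi\in C(V)$.

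\begin{prop}\label{p:res}
If $\lambda>0$ and $f_N\rightsquigarrow f$, then $R_\lambda^Nf_N\rightsquigarrow R_\lambda f$ and $R_\lambda^Nf_N(x_N)\to R_\lambda f(\infty)$.
\end{prop}

\begin{proof}
Set $u_N:=R^N_\lambda f_N$ and $\sigma_N:=f_N-\lambda u_N$, both uniformly bounded. Likewise set $u:=R_\lambda f$ and $\sigma:=f-\lambda u$. The equation $-L_Nu_N=\sigma_N$ reads
\[
-\Delta u_N=\frac{w_N\sigma_N}{g\log N}\,.
\]
Summing it over the torus gives $\rmE\,\sigma_N(U_N)=0$. Solving it with Lemma~\ref{l:torus} gives, uniformly in $x\in V_N$,
\begin{equation}\label{e:pot}
u_N(x)=c_N+|\mu_N|\,\rmE\big[q_N(x,U_N')\,\sigma_N(U_N')\big]+O(1/\log N)\,,
\end{equation}
where $c_N$ is the average of $u_N$ over $V_N$.

Below, $o(1)$ stands for random variables which tend to $0$ in $L^1$. We evaluate~\eqref{e:pot} at $x=U_N$, the expectation being over the second replica only. Since $Q_N\to Q$, identity~\eqref{e:rep} allows us to replace $q_N(U_N,U_N')$ by $\1_{\{U=U'\}}$. Using also $|\mu_N|\to|\mu|$ and $|\mu|\,p(k)=\tau_k$, we get
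\[
u_N(U_N)=c_N+\tau_U\,\rmE\big[\sigma_N(U_N)\,\big|\,U\big]+o(1)\,.
\]
We now subtract the limiting equations~\eqref{e:Keq}. The uniformly bounded differences
\[
D_N:=u_N(U_N)-u(U)\,,\qquad S_N:=\sigma_N(U_N)-\sigma(U)
\]
satisfy
\begin{equation}\label{e:diff}
D_N=c_N-u(\infty)+\tau_U\,\rmE[S_N\mid U]+o(1)\,,\qquad\rmE S_N=0\,,\qquad S_N=-\lambda D_N+o(1)\,,
\end{equation}
where the last relation holds because $f_N\rightsquigarrow f$. Multiply the first relation by $S_N$ and take expectations. The constant $c_N-u(\infty)$ drops out by the second relation, and the third leaves
\[
\lambda\,\rmE D_N^2+\rmE\Big[\tau_U\,\big(\rmE[S_N\mid U]\big)^2\Big]\longrightarrow0\,.
\]
Both terms are non-negative, so $D_N\to0$ in $L^2$. This is the first claim.

It follows from~\eqref{e:diff} that $S_N\to0$ in $L^1$, and then that $c_N\to u(\infty)$. Finally,~\eqref{e:pot} at $x=x_N$ and the last part of Lemma~\ref{l:rep} give $u_N(x_N)-c_N\to0$, which proves the second claim.
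\end{proof}

\section{Conclusion of the Proof}\label{s:end}

It remains to pass from resolvents to paths. We first identify a family of functionals whose moments control weak convergence in $\cW$, and then express these moments through resolvents.

\subsection{Laplace functionals of the path}

Consider the countably many functionals
\begin{equation}\label{e:Phi}
\Phi_{\lambda,\varphi}(\omega):=\int_0^\infty\rme^{-\lambda t}\varphi(\omega(t))\,\rmd t\in[0,2]\,,
\end{equation}
where $\lambda\in\bbN$ and $\varphi$ is one of the three functions $z\mapsto z_1$, $z\mapsto z_2$, $z\mapsto\|z\|^2$ on $V$.

\begin{lem}\label{l:top}
Let $Y_N$ and $Y$ be random elements of $\cW$. If the mean of $F(Y_N)$ tends to that of $F(Y)$ for every finite product $F$ of functionals~\eqref{e:Phi}, then $Y_N\Longrightarrow Y$ in $\cW$.
\end{lem}

\begin{proof}
Collect the functionals into a continuous map $\Phi:\cW\to[0,2]^{\bbN}$. Suppose that $\Phi(\omega_n)\to\Phi(\omega)$. Polynomials in $\rme^{-t}$ are dense in $L^2(\rme^{-t}\rmd t)$, so the first two choices of $\varphi$ show that the bounded sequence $\omega_n$ tends weakly to $\omega$ in the ambient Hilbert space. The third choice, with $\lambda=1$, shows that the norms converge. Hence $\omega_n\to\omega$, and $\Phi$ is a homeomorphism onto its image.

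By the hypothesis and the Stone--Weierstrass theorem, $\Phi(Y_N)\Longrightarrow\Phi(Y)$ in the compact space $[0,2]^\bbN$. Every open subset of $\cW$ has the form $\Phi^{-1}(O)$ with $O$ open, so the portmanteau theorem gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:B}}

Fix functionals $\Phi_i=\Phi_{\lambda_i,\varphi_i}$, $1\le i\le n$, with repetitions allowed. For $I\subseteq\{1,\dots,n\}$ put $F_I:=\prod_{i\in I}\Phi_i$ and $\lambda_I:=\sum_{i\in I}\lambda_i$. If $I\ne\emptyset$, write $F_I$ as a multiple integral and split it according to which time variable is the smallest:
\[
F_I(\omega)=\sum_{i\in I}\int_0^\infty\rme^{-\lambda_It}\,\varphi_i(\omega(t))\,F_{I\setminus\{i\}}(\theta_t\omega)\,\rmd t\,.
\]
Define $M_I^N(x):=\sfE_x^NF_I(W_N/N)$ for $x\in V_N$, and $M_I(a):=\sfE_aF_I(Y)$ for $a\in\bbN\cup\{\infty\}$. The Markov property of $W_N$ and Proposition~\ref{p:K} yield, respectively,
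\[
M_I^N=\sum_{i\in I}R^N_{\lambda_I}\big(\varphi_i(\cdot/N)\,M^N_{I\setminus\{i\}}\big)\,,\qquad
M_I=\sum_{i\in I}R_{\lambda_I}\big(\varphi_i(\xi_\cdot)\,M_{I\setminus\{i\}}\big)\,.
\]
We have $M^N_\emptyset=1$ and $M_\emptyset=1$. By Proposition~\ref{p:res} and induction on $|I|$, it follows that $M_I^N\rightsquigarrow M_I$ and $M_I^N(x_N)\to M_I(\infty)$ for every $I$. The second limit is the hypothesis of Lemma~\ref{l:top} for $Y_N=W_N/N$ and $Y=Y^{(\xi,\tau)}$. \qed

\subsection{Proof of Theorem~\ref{t:A}}

We work on the probability space of Section~\ref{s:land}. By Proposition~\ref{p:overlap} and compactness of $V$, every subsequence has a further subsequence along which $Q_N\to Q$ almost surely and $x_N/N$ tends to a deterministic point $z$. Since $Z$ is non-atomic, $z$ is almost surely none of the $\xi_k$. Theorem~\ref{t:B} therefore applies along this subsequence to almost every landscape. Thus the conditional law of $\frac1NX_N(s_N\,\cdot)$ given $\mu_N$ tends almost surely to the conditional law of $Y^{(\beta)}$ given $\mu$.

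By bounded convergence, $\frac1NX_N(s_N\,\cdot)\Longrightarrow Y^{(\beta)}$ in $\cW$ along the subsequence, and hence along the full sequence. Restricting the paths to $[0,\mft]$ gives the theorem. \qed

\appendix
\section{Green Functions on the Box and on the Torus}\label{s:app}

Both estimates in this appendix are standard, and we include their proofs for completeness. Constants do not depend on $N$ or on the vertices involved.

\begin{lem}\label{l:box}
For all $x,y\in V_N$ we have $\sfG_N(x,y)\le(g\log N)\,q_N(x,y)+C$. If $x/N\in(\delta,1-\delta)^2$, then $\sfG_N(x,x)\ge g\log N-C_\delta$.
\end{lem}

\begin{proof}
The potential kernel of planar simple random walk satisfies $\mathfrak a(x)=g\log(\|x\|\vee1)+O(1)$. Moreover, $\sfG_N(x,y)$ is the mean of $\mathfrak a(\zeta-y)-\mathfrak a(x-y)$, where $\zeta$ is the exit point from $V_N$ of the walk started at $x$; see~\cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}. The first bound follows from $\|\zeta-y\|\le2N$ and $\|x-y\|\ge d_N^*(x,y)$. The second follows from $\|\zeta-x\|\ge\delta N$.
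\end{proof}

\begin{lem}\label{l:torus}
There is a kernel $\Gamma_N$ with $|\Gamma_N(x-y)-(g\log N)\,q_N(x,y)|\le C$ such that every function $u$ on the torus satisfies
\begin{equation}\label{e:torus}
u(x)=\frac1{N^2}\sum_yu(y)-\sum_y\Gamma_N(x-y)\,\Delta u(y)\,.
\end{equation}
\end{lem}

\begin{proof}
Represent the torus by $\Lambda:=(-N/2,N/2]^2\cap\bbZ^2$, so that $d_N^*(0,x)=\|x\|$. Put $e_x(n):=\rme^{2\pi\rmi\,n\cdot x/N}$ and $\phi(\vartheta):=1-\frac12(\cos\vartheta_1+\cos\vartheta_2)$. By Fourier inversion,~\eqref{e:torus} holds with
\[
\Gamma_N(x):=\frac1{N^2}\sum_{n\in\Lambda\setminus\{0\}}\frac{e_x(n)}{\phi(2\pi n/N)}\,.
\]
Fix $x\in\Lambda$ and let $\ell:=N/(2(\|x\|\vee1))$, which lies in $[1/\sqrt2,N/2]$. We must show that $\Gamma_N(x)=g\log\ell+O(1)$.

Let $b(n):=(\|n\|\vee\ell)^{-2}$. We have $1/\phi(\vartheta)=4\|\vartheta\|^{-2}+O(1)$ on $[-\pi,\pi]^2\setminus\{0\}$, and $\sum_{\|n\|<\ell}b(n)=O(1)$. Therefore
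\[
\pi^2\,\Gamma_N(x)=\sum_{0<\|n\|<\ell}\frac{e_x(n)}{\|n\|^2}+\sum_{n\in\Lambda}b(n)\,e_x(n)+O(1)\,.
\]
In the first sum, $|e_x(n)-1|\le\pi\|n\|/\ell$. Replacing $e_x(n)$ by $1$ thus costs $O(1)$, and this sum equals $2\pi\log\ell+O(1)$. As $g=2/\pi$, it remains to bound the second sum, which we call $B$.

If $x=0$, then $|B|\le N^2\ell^{-2}=4$. Otherwise choose a coordinate $j$ with $|x_j|\ge\|x\|/\sqrt2$, and let $\mathbf e_j$ be the corresponding unit vector. Then $|1-e_x(\mathbf e_j)|\ge4|x_j|/N\ge1/\ell$. Summation by parts on the torus gives
\[
\frac{|B|}{\ell}\le\big|(1-e_x(\mathbf e_j))\,B\big|\le\sum_{n\in\Lambda}\big|b(n)-b(n-\mathbf e_j)\big|\le C\sum_{n\in\bbZ^2}(\|n\|\vee\ell)^{-3}\le\frac{C'}{\ell}\,,
\]
where we used that $d_N^*(0,\cdot)$ changes by at most $1$ between neighbors. Hence $B=O(1)$.
\end{proof}

\end{document}
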